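# Continuity and global weak solutions for the supercritical Córdoba–Córdoba–Fontelos equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the Córdoba–Córdoba–Fontelos equation with dissipation $\Lambda^\gamma$ obey an a priori modulus of continuity, for every $\gamma\in(\frac12,1)$ and data of any size. In particular, they cannot form shocks. We deduce that global weak solutions exist in a supercritical range of $\gamma$ independent of the data. We also prove global smoothness for dissipation as weak as $|\xi|e^{-c\sqrt{\log|\xi|}}$, where the best previous result was $|\xi|/\log|\xi|$. The proof extends Kiselev's time-dependent nonlocal maximum principle.

## 1. Introduction

The Córdoba–Córdoba–Fontelos (CCF) equation [3] is

$$\theta_t+u\theta_x+\mathcal L\theta=0,\qquad u(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\theta(y)}{y-x}\,dy. \tag{1}$$

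Here $u_x=-\Lambda\theta$, where $\Lambda=(-\partial_x^2)^{1/2}$. A *smooth solution* is either smooth and $2\pi$-periodic, or smooth with values in every $H^k(\mathbb R)$. Its oscillation does not increase in time. For $\mathcal L=\Lambda^\gamma$ this bound is critical at $\gamma=1$.

### Previous results

- Solutions are globally smooth if $\gamma\ge1$ [3, 6], and can blow up if $\gamma<\frac12$ [12]. For $\frac12\le\gamma<1$ the question is open [10, 14].
- Silvestre and Vicol [13] conjectured that the nonlinearity regularizes solutions, up to $C^{1/2}$. To my knowledge, no a priori modulus of continuity for large data and all positive times was known for any $\gamma<1$.
- Do [5] proved that vanishing viscosity limits with nonnegative data are eventually smooth. He noted that it is unclear in what sense they solve (1) at intermediate times. Ferreira and Moitinho [7, §3] record the existence of global weak solutions for $\frac12\le\gamma<1$ as unknown. In the inviscid case, weak supersolutions were constructed in [1].
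- Do [5] proved global smoothness for the symbol $|\xi|/\log(1+\xi^2)$. For the Burgers equation, one logarithm is essentially optimal [4].
- Ferreira and Moitinho [7] proved global smoothness for $\gamma$ close to $1$, depending on the datum. Their argument needs a regularization time to be small, and it is small only if $\|\theta_0\|_\infty=O((1-\gamma)^{-1})$.

### New results

No sign, symmetry or monotonicity is assumed below.

**Theorem 1 (continuity).** *For every $\gamma\in(\frac12,1)$ there is $\alpha=\alpha(\gamma)>0$ such that smooth solutions of (1) with $\mathcal L=\Lambda^\gamma+\varepsilon\Lambda$, $\varepsilon\ge0$, satisfy*

$$|\theta(x,t)-\theta(y,t)|\le C\Big(\log\frac1{|x-y|}\Big)^{-\alpha},\qquad |x-y|\le\tfrac12 .$$

*The constant $C$ depends only on $\gamma$ and on upper bounds for $\operatorname{osc}\theta_0$ and $\min(1/t,\|\theta_0'\|_\infty)$.*

The estimate holds up to any blow-up time, and uniformly as $\varepsilon\to0$.

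**Theorem 2 (weak solutions).** *There is an absolute constant $\gamma_0<1$ with the following property. For $\gamma\in(\gamma_0,1)$ and every $\theta_0\in BV(\mathbb T)$, equation (1) with $\mathcal L=\Lambda^\gamma$ has a global distributional solution $\theta\in L^\infty_tBV\cap C([0,\infty);L^1)$ with datum $\theta_0$. Both $\theta$ and $u$ are continuous for $t>0$, so $u\theta_x$ is a well-defined measure.*

More generally, let

$$\mathcal L\theta(x)=\mathrm{p.v.}\!\int(\theta(x)-\theta(x+k))\,j(k)\,dk,\qquad j(k)=\frac{\nu(k)}{k^2},$$

where $\nu$ is even, positive and $C^1$ away from $0$, and

$$0\le h\nu'(h)\le b\,\nu(h)\quad\text{for some }b<\tfrac12. \tag{2}$$

The symbol of $\mathcal L$ is comparable to $|\xi|\,\nu(1/|\xi|)$. The operator $\Lambda^\gamma$ corresponds to $\nu=c_\gamma|h|^{1-\gamma}$.

**Theorem 3 (global smoothness).** *Smooth data give global smooth solutions in each of the following cases.*

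*(a) Condition (2) holds, and $\nu(h)\ge\exp(-c'\sqrt{\log(1/h)})$ for small $h>0$, where $c'=c'(b)>0$. This covers $\nu(h)=(\log(e^{4p}+1/h))^{-p}$ for every $p>0$.*

*(b) $\mathcal L=\Lambda^\gamma$, $\gamma<1$, and $(1-\gamma)\log(2+\|\theta_0\|_{W^{1,\infty}})\le c''$, where $c''>0$ is absolute.*

I do not prove a Hölder estimate, or smoothness for all data at a fixed $\gamma<1$. These questions remain open, as does Theorem 2 for $\gamma\le\gamma_0$.

All three theorems follow from one estimate. Given $c,\Omega>0$, define $\omega=\omega_\Omega$ on $(0,1]$ by

$$\frac{\ell\,\omega'(\ell)}{\omega(\ell)}=\delta:=\frac cN,\qquad N:=\frac1c+\log\Big(1+\frac{\omega(\ell)}{\nu(\ell)}\Big),\qquad\omega(1)=\Omega. \tag{3}$$

**Theorem 4.** *Assume (2). There is $c=c(b)\in(0,\frac14]$ such that the following holds for every smooth solution with nonconstant datum. Choose $\Omega_0$ with $\omega_{\Omega_0}'(1)\ge\operatorname{osc}\theta_0$, and put*

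$$\Omega(t)=\Omega_0+\frac1{t+t_0},\qquad t_0=\frac1{8\|\theta_0'\|_\infty}.$$

*Then $|\theta(x,t)-\theta(y,t)|\le4\,\omega_{\Omega(t)}(|x-y|)$ for $0<|x-y|\le1$.*

The usual modulus method [4, 5, 9, 11] allows a local Hölder exponent $\delta$ of order $\nu/\omega$. Theorem 4 allows one of order $1/\log(\omega/\nu)$.

### Method

From Kiselev [9] we take two ideas. The first is a time-dependent barrier. The second is to keep the defect in the barrier inequality near a first contact, and to let the extra dissipation it produces absorb terms that the modulus cannot control.

The new step is to replace the increment $\theta(y)-\theta(x)$ by a functional that the nonlinearity itself decreases. We soften the maximum over $y$, and we add a slightly concave weighted integral of $(\theta(x+h)-\theta(x))_+$. The concavity gives a Hardy inequality at large amplitudes, and Kiselev's defect handles small amplitudes.

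Weighted inequalities for this nonlinearity were used in [3, 13] to prove blow-up. We prove ours by a ground-state substitution in the spirit of [8].

**Conventions.** Constants in $\lesssim$, $\asymp$ and $C$ depend only on $b$, unless indicated. They do not depend on the small parameters $\kappa$ and $c\le\kappa$, which are chosen in that order in §8. We often use Hilbert's inequality: the kernel $(|h|+|k|)^{-1}$ is bounded on $L^2(\mathbb R)$.

## 2. The functional

Write $\omega=\omega_{\Omega(t)}(\ell)$, $\tau=\delta\omega$ and $r=\delta\ell$. Since $N\ge1/c\ge4$ and $|\ell\partial_\ell N|\le\frac12$,

$$|\ell\partial_\ell\log\tau|\le\frac1N,\qquad \ell\partial_\ell\log r\ge\frac34,\qquad\delta\le c^2,\qquad\log\frac1\delta\le N. \tag{4}$$

In particular, $\omega/\ell^{1/4}$ is decreasing in $\ell$. Differentiating (3) in $\Omega$ gives $0<\partial\log\omega/\partial\log\Omega\le\ell^{-1/4}$. Since $|\Omega'|\le\Omega^2$, it follows that

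$$|\partial_t\log\omega|,\ |\partial_t\log\tau|,\ |\partial_t\log r|\le2\omega/\ell. \tag{5}$$

At $\ell=1$ the parameter $\tau$ increases with $\Omega$. Hence $\operatorname{osc}\theta(t)\le\tau|_{\ell=1}$.

### The profile

Let $\psi(z)=0$ for $z\le0$. For $z\ge0$ put

$$n(z)=\log(e+z),\qquad\psi'(z)=\frac z{(1+z)\,n(z)},\qquad\Psi(z)=\int_0^z\psi,\qquad\varphi(z)=\frac{\Psi(z)}{z^2},$$

$$B(z,z')=\Psi(z')-\Psi(z)-\psi(z)(z'-z),\qquad\underline B(z,\xi)=\psi'(z)\min\{\xi^2,(1+z)|\xi|\}.$$

**Lemma 1.** *The following hold with absolute constants.*

1. *For $z>0$: $\psi\asymp z\psi'$, $\ |z\psi''|\lesssim\psi'$, and $|\psi-z\psi'|\lesssim\psi/n$.*
2. *For $z>0$: $z\varphi'=-\frac1{2n^2}+O(n^{-3})$ and $(z\partial_z)^2\varphi=O(n^{-3})$.*
3. *For all real $z,\xi$: $\psi(z+\xi)-\psi(z)\ge\psi'(z)(\xi-\xi^2)$.*
4. *For $z,z'\ge0$: $B(z,z')\gtrsim\underline B(z,z'-z)$, and*
$$\psi'(z)(z'-z)\le\psi(z')-\psi(z)+C\,\frac{\underline B(z,z'-z)}{1+z}.$$

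*Proof.* Parts 1 and 2 are immediate for bounded $z$. For large $z$ they follow from the formula for $\psi'$ and the expansions

$$\psi=\frac zn+\frac z{n^2}+O\Big(\frac z{n^3}\Big),\qquad\Psi=\frac{z^2}{2n}+\frac{3z^2}{4n^2}+O\Big(\frac{z^2}{n^3}\Big),$$

which come from integration by parts.

The function $(1+z)\psi'(z)$ is increasing. So for $z,y\ge0$,

$$\psi'(z)-\psi'(z+y)\le\frac{y\,\psi'(z)}{1+z+y},\qquad\psi'(z-y)-\psi'(z)\le\frac{y\,\psi'(z)}{1+z-y}\quad(y\le z).$$

Integrating gives part 3, which is trivial for $z\le0$. It also gives the last inequality of part 4, unless $z-z'>(1+z)/2$. In that case use $\psi(z)\lesssim z\psi'(z)$.

Finally, $B=\int_z^{z'}(z'-y)\psi'(y)\,dy$. Restrict this integral to $|y-z|\le\min\{|z'-z|/2,\,1+z\}$, where $\psi'(y)\gtrsim\psi'(z)$. ∎

### Definition of the functional

Mollify $s\mapsto\log\nu(e^s)$ on a large fixed scale and add a constant. This gives an even function $\bar\nu$, smooth away from $0$, with

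$$M_0\,\nu\le\bar\nu\lesssim\nu,\qquad\beta:=h\bar\nu'/\bar\nu\in[0,b],\qquad|h\beta'|\le\eta. \tag{6}$$

The small number $\eta=\eta(b)$ is fixed in Lemma 4, and the absolute constant $M_0\ge1$ in Lemma 5. Define

$$\chi(h)=\frac1{1+h^2/\ell^2},\qquad\Gamma(y,h)=\kappa\,\chi(h)\,\bar\nu(h)\,\psi\Big(\frac y{\bar\nu(h)}\Big),\qquad\Phi(y,h)=\frac{\Gamma(y,h)}{|h|}.$$

By Lemma 1,

$$|h\Phi_h|+|h^2\Phi_{hh}|\lesssim\Phi,\qquad|h\Phi_{yh}|\lesssim\Phi_y,\qquad0\le\Phi_y\le\kappa\chi/|h|. \tag{7}$$

For a base point $x$, put $m(h)=\theta(x+h,t)-\theta(x,t)$. With $\langle y\rangle=\sqrt{1+y^2}$ and $0<\lambda\le1$, let

$$S=\lambda\tau\log\int_{\mathbb R}\exp\Big(\frac{m(h)-\tau\langle h/r\rangle}{\lambda\tau}\Big)\frac{dh}r,\qquad R=\int_{\mathbb R}\Phi(m(h),h)\,dh.$$

At $\lambda=0$ put $S=\max_h\,(m(h)-\tau\langle h/r\rangle)$. Since $m$ is bounded and Lipschitz,

$$S=S|_{\lambda=0}+O(\lambda\log(1/\lambda))\quad\text{as }\lambda\to0, \tag{8}$$

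locally uniformly in the other variables.

We shall prove that at all times

$$S+R<(2-\sqrt\lambda)\,\omega\qquad\text{for all }x,\ \ 0<\ell\le1,\ \ 0\le\lambda\le1. \tag{9}$$

Taking $\lambda=0$ and $h=\pm\ell$ then gives $m(\pm\ell)\le3\omega+\tau\le4\omega$, which is Theorem 4.

## 3. First contact

Suppose $\|\theta_x\|_\infty\le\omega/(8\ell)$. Then $m\le\frac\tau2\langle h/r\rangle$, so $S\le\tau\log4$. Also $R\le\pi\kappa\omega/8$. Thus (9) holds under this assumption. Since $\omega/\ell\ge\Omega\ell^{-3/4}$, this covers $t=0$, and it covers all small $\ell$ on any compact time interval. On the line, (9) also holds for the remaining $\ell$ when $|x|$ is large.

Therefore, if (9) fails, there is a first time $t>0$ at which equality holds at some $(x,\ell,\lambda)$. At that time the non-strict inequality holds everywhere. By (8) and the term $\sqrt\lambda$ in (9), we have $\lambda>0$.

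Divide lengths by $\ell$, the quantities $\theta,\nu,\bar\nu$ by $\omega$, and time by $\ell/\omega$, using the values at the contact. This preserves (1), (2) and (6). Now

$$\ell=\omega=1,\qquad\tau=r=\frac cN,\qquad N=\frac1c+\log\Big(1+\frac1{\nu(1)}\Big).$$

The non-strict form of (9) and the oscillation bound give

$$|\theta(y+k)-\theta(y)|\le4\max(1,|k|^{1/4})\qquad\text{for all }y,k. \tag{10}$$

From now on $\Phi$, $\Gamma$ and their partial derivatives are evaluated at $(m(h),h)$ unless arguments are shown. Put $z=m_+/\bar\nu$, $n=n(z)$, and

$$I_p=\int_{\mathbb R}\frac{m_+^2}{h^2n^p}\,dh,\qquad\mathrm{Err}=1+\kappa^2I_2+\kappa I_3 .$$

Lemma 1 gives

$$\|\Phi\|_{L^2}+\|\bar\nu\,\Phi_y\|_{L^2}\lesssim\kappa\sqrt{I_2},\qquad\int\frac{\bar\nu\,\Phi}{|h|}\,dh\lesssim\kappa\int\frac{m_+^2\,dh}{h^2(1+z)n}\lesssim\kappa I_3. \tag{11}$$

Let $T=\lambda\tau$ and $f=m-\tau\langle h/\tau\rangle$. Let $g$ be the probability density proportional to $e^{f/T}$. Set

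$$E=\int g\,\langle h/\tau\rangle,\qquad H=\int g\log(\tau g),$$

$$\mathcal G=\frac T{2\pi}\iint_{|h-k|<1}\frac{(g(h)-g(k))(f(h)-f(k))}{(h-k)^2}\,dh\,dk,\qquad Z=1+\log(1+\mathcal G).$$

The integrand of $\mathcal G$ is nonnegative. Treating $\lambda,\tau,r$ as independent parameters of $S$, we compute

$$S=\int gm-\tau E-\lambda\tau H,\qquad\partial_\lambda S=-\tau H,\qquad\partial_\tau S=-E-\lambda H,\qquad E-2\le\frac{r\,\partial_rS}\tau\le E. \tag{12}$$

Jensen's inequality gives $H+E/2\ge-\log\int e^{-\langle y\rangle/2}dy\ge-2$.

**Lemma 2.** *If $c$ is small, then $E\lesssim Z$ and $\lambda|H|\lesssim Z+N$. Moreover, either $\lambda=1$ or $(\tau\sqrt\lambda)^{-1}\lesssim Z$.*

*Proof.* The inequality $(p-q)\log(p/q)\ge4(\sqrt p-\sqrt q)^2$ and the Gagliardo–Nirenberg inequality give

$$\int g^2\lesssim\|\sqrt g\|_{H^{1/2}}^2\lesssim1+\mathcal G/T^2.$$

By Jensen's inequality,

$$H\le\log\Big(\tau\int g^2\Big)\le CZ+\log\frac1{\lambda^2\tau}. \tag{13}$$

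So $\lambda H_+\lesssim Z+N$ by (4).

Suppose the original contact scale is less than $1$. Since $\partial_\ell R\ge0$, maximality in $\ell$ gives $\ell\partial_\ell S\le2\tau$. If $E\ge2$, then (4) and (12) give

$$\tfrac34(E-2)\le2+N^{-1}\big(\tfrac32E+2+\lambda H_+\big).$$

Hence $E\lesssim Z$.

If the original scale is $1$, then $|m|\le\tau$. So $-3\tau\le S\le3\tau-\tau E/2$, and $E\le12$. In both cases the bound on $\lambda|H|$ follows.

If $\lambda<1$, maximality in $\lambda$ gives $H=y/2$, where $y=(\tau\sqrt\lambda)^{-1}\ge c^{-2}$. Then (13) gives $y/2\le CZ+4\log y$, so $y\lesssim Z$. ∎

At the contact, $\partial_x(S+R)=0$, so we may differentiate along $\partial_t+u(x)\partial_x$. With $w(h)=u(x+h)-u(x)$,

$$(\partial_t+u(x)\partial_x)\,m(h)=-w(h)m'(h)+\mathrm{p.v.}\!\int[m(h+k)-m(h)-m(k)]\,j(k)\,dk.$$

By (5), (12) and Lemma 2, the time dependence of $\omega,\tau,r$ contributes $O(1+\tau(Z+N))=O(Z)$. Since this is a first contact,

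$$0\le CZ+\mathcal N_S+\mathcal N_R+\mathcal V, \tag{14}$$

where

$$\mathcal N_S=-\int g\,w\,m',\qquad\mathcal N_R=-\int\Phi_y\,w\,m',$$

$$\mathcal V=\int(g+\Phi_y)\ \mathrm{p.v.}\!\int[m(h+k)-m(h)-m(k)]\,j(k)\,dk\,dh.$$

## 4. The defect

Let $A(k)=(S+\theta)(x+k)-(S+\theta)(x)$. The penalty $\tau\langle h/\tau\rangle$ is $1$-Lipschitz. Together with (10), this gives $|A(k)|\lesssim\min(|k|,|k|^{1/4})$. Define

$$W(k)=\int_{|h|>2|k|}\Phi_y\,dh,\qquad M(k)=\min(|k|,|k|^{1/4})+\int\Phi\,\min\Big(1,\frac{|k|}{|h|}\Big)dh.$$

By Hilbert's inequality and (11),

$$\|M/k\|_{L^2}^2\lesssim1+\kappa^2I_2. \tag{15}$$

**Lemma 3.** *There is a function $d\ge0$, with $\mathcal D:=\int d\,j<\infty$, such that*

$$m_-\lesssim M,\qquad m_+\le d+CM,\qquad\mathrm{p.v.}\!\int[A-(1+W)m]\,j\,dk\le-\mathcal D+C\,\mathrm{Err}.$$

*Proof.* The functional $S+R$ is no larger at $x+k$ than at $x$. Since $\Phi$ is nonnegative and nondecreasing in its first argument, every $y\ge m(k)$ satisfies

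$$A(k)-y+\int_{|h|>2|k|}\Phi(m(h)-y,\,h-k)\,dh-R\le0. \tag{16}$$

Put

$$Q(k)=A(k)-k\int_{|h|>2|k|}\Phi_h\,dh,\qquad L(k)=\int\Phi\min\Big(1,\frac{k^2}{h^2}\Big)dh,\qquad W_1(k)=|k|\int_{|h|>2|k|}\frac{\Phi_y}{|h|}\,dh.$$

By (7), $|Q|+L\lesssim M$, and the left side of (16) evaluated at $y=0$ equals $Q+O(L)$. If $m(k)<0$, take $y=m(k)$ and use the monotonicity of $\Phi$. This gives $m_-\lesssim M$.

Let $\widetilde W=\int_{|h|>2|k|}\Phi_y(m(h),h-k)\,dh$. By (7), $\widetilde W\asymp W$ and $|\widetilde W-W|\lesssim W_1$. Apply Lemma 1(3) in (16), using $\bar\nu(h-k)\ge\bar\nu(k)$:

$$(1+\widetilde W)\,y+\widetilde W\,\frac{y^2}{\bar\nu(k)}\ge Q-CL\qquad\text{for all }y\ge m(k). \tag{17}$$

We claim that

$$(1+W)m\ge Q-CX,\qquad X:=L+M^2/\bar\nu+MW_1. \tag{18}$$

Whenever $(1+W)|m|\lesssim M$, the claim follows from (17) with $y=m$. There are three cases.

- If $m\ge0$, then either $(1+W)m\ge|Q|$, which gives (18), or $(1+W)m\lesssim M$.
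- If $-\bar\nu/2\le m<0$, then (17) with $y=m$ gives $(1+W)|m|\lesssim M$.
- If $m<-\bar\nu/2$, then (17) with $y=-\bar\nu/2$ gives $1+W\lesssim M/\bar\nu$. So $(1+W)|m|+|Q|\lesssim M^2/\bar\nu$, which gives (18).

Set $d=(1+W)m-Q+CX\ge0$. Then $m_+\le d+CM$.

By (2), (11) and (15),

$$\int Lj\lesssim\int\frac{\nu\Phi}{|h|}\lesssim\kappa I_3,\qquad\int\frac{M^2}{\bar\nu}\,j\le\|M/k\|_{L^2}^2,$$

$$\int MW_1\,j\lesssim\iint\frac{M(k)}{|k|}\,\frac{\bar\nu(h)\Phi_y}{|h|+|k|}\,dh\,dk\lesssim1+\kappa^2I_2.$$

Thus $\int Xj\lesssim\mathrm{Err}$.

The principal value in the lemma exists, because $A$ and $m$ are smooth and $W$ is even and bounded. Since $Q-A$ is odd, this principal value equals $-\mathcal D+C\int Xj$. ∎

## 5. The nonlinearity decreases $R$

Use logarithmic variables $|h|=e^s$, $|k|=e^{s'}$ and $\sigma=s-s'$. Put

$$a_\pm(s)=e^{-s/2}m_+(\pm e^s),\qquad\zeta(s)=\frac{e^{s/2}}{\bar\nu(e^s)},\qquad K(\sigma)=\frac{e^{\sigma/2}}{4\sinh^2(\sigma/2)}.$$

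Then $z=a_\pm\zeta$ and $I_p=\sum_\pm\int a_\pm^2n^{-p}\,ds$. Define

$$\mathcal B=\sum_\pm\iint\frac{\kappa\,\chi(e^s)}{\zeta(s)^2}\,B\big(a_\pm(s)\zeta(s),\,a_\pm(s')\zeta(s)\big)\,K(\sigma)\,ds\,ds'\ \ge0.$$

**Lemma 4.** *There is $c_1=c_1(b)>0$ such that*

$$\mathcal N_R\le-\frac{\mathcal B}{2\pi}-c_1\kappa I_2+C\,\mathrm{Err}.$$

*Proof.* By reflection it suffices to treat $h>0$. Write $a=a_+$, and let $\mathcal B_+$ be the corresponding part of $\mathcal B$. Put $F=\Gamma/\sqrt h$ and $\widetilde F=\sqrt h\,\Gamma_h$. We have

$$h\Gamma_h=-2(1-\chi)\Gamma+\beta\kappa\chi\bar\nu\,(\psi-z\psi').$$

Therefore

$$F\lesssim\kappa\chi\frac an,\qquad\widetilde F\le C\frac Fn,\qquad|\widetilde F|\lesssim\mu F,\quad\text{where }\mu:=1-\chi+\frac1n. \tag{19}$$

**Step 0: two auxiliary bounds.** Let $\tilde a$ be any of $a(s)$, $a_+(s')$, $a_-(s')$. We claim that for $p=2,3$,

$$\iint\frac{F(s)\,\tilde a}{n(s)^{p-1}}\,e^{-|\sigma|/4}\,ds\,ds'\lesssim\kappa I_p,\qquad\iint(1-\chi)F(s)\,\tilde a\,e^{-|\sigma|/4}\,ds\,ds'\lesssim\kappa\sqrt{I_2}. \tag{20}$$

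The first bound is clear where $\tilde a\le a(s)$. Elsewhere we use two facts. The function $z/n(z)^p$ is increasing up to a constant factor. Also $s\mapsto n(\tilde a\zeta(s))$ is $1$-Lipschitz and at least $1$. Together these give

$$a(s)\,n(s)^{-p}\lesssim(1+|\sigma|)^p\,\tilde a\ n(\tilde a\zeta(s'))^{-p},$$

and the first bound follows.

For the second bound let $n_*=n(1/\bar\nu(1))$. By (10) and the monotonicity of $z/n(z)$, we have $(1-\chi)F\lesssim\kappa e^{-|s|}/n_*$. Also $n(s')\lesssim n_*(1+|s'|)$ on both half-lines. Now apply the Cauchy–Schwarz inequality.

**Splitting the velocity.** Put

$$v(h)=\frac{w(h)}h=\frac1\pi\,\mathrm{p.v.}\!\int\frac{m(k)}{k(k-h)}\,dk.$$

After integration by parts, the contribution of $h>0$ to $\mathcal N_R$ is $\int_0^\infty(\Gamma v'+\Gamma_hv)\,dh$. Inside $v$ we split

$$m=m_+\mathbf 1_{k>0}+m_+\mathbf 1_{k<0}-m_-,$$

and call the resulting pieces $v_1,v_2,v_3$. They are smooth on $\{h>0:m(h)>0\}$. The corners of $m_\pm$ produce at most logarithmic singularities of $v_i'$ on $(0,\infty)$, at points where $\Gamma$ vanishes.

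**Step 1: the term $\Gamma v_1'$.** Since $\mathrm{p.v.}\int_0^\infty k^{-1/2}(k-h)^{-1}dk=0$ for all $h>0$,

$$\pi v_1=h^{-1/2}\int\frac{a(s)-a(s')}{2\sinh(\sigma/2)}\,ds',\qquad\pi v_1'=h^{-3/2}\,\mathrm{p.v.}\!\int(a(s')-a(s))\,K(\sigma)\,ds'.$$

Let $\Theta(y,s)=\kappa\chi(e^s)\,y^2\varphi(y\zeta(s))$, so that $F=\Theta_y(a(s),s)$. Use the definition of $B$, truncate to $|\sigma|>\epsilon$, and let $\epsilon\to0$. This gives

$$\pi\int_0^\infty\Gamma v_1'\,dh=-\mathcal B_++\int ds'\ \mathrm{p.v.}\!\int\big[\Theta(a(s'),s'+\sigma)-\Theta(a(s'),s')\big]K(\sigma)\,d\sigma. \tag{21}$$

Fix $y=a(s')>0$ and put $q(s)=\varphi(y\zeta(s))$. We have $(\log\zeta)'=\frac12-\beta$. So Lemma 1(2) gives, with $n=n(y\zeta(s))$ and absolute constants,

$$q'\le-\frac{\frac12-b}{2n^2}+\frac C{n^3},\qquad|q''|\le\frac{C\eta}{n^2}+\frac C{n^3}.$$

Moreover,

$$\mathrm{p.v.}\!\int\sigma K\,d\sigma=\int_0^\infty\frac{\sigma\,d\sigma}{2\sinh(\sigma/2)}=\frac{\pi^2}2,\qquad\int\sigma^2(1+|\sigma|)^3K\,d\sigma<\infty.$$

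Choose $\eta$ to be a small multiple of $\frac12-b$. Taylor's formula then gives

$$\mathrm{p.v.}\!\int(q(s'+\sigma)-q(s'))\,K\,d\sigma\le-\frac{\frac12-b}{n(s')^2}+\frac C{n(s')^3}.$$

This is where the strict inequality $b<\frac12$ is needed.

The variation of $\chi$ contributes

$$\mathrm{p.v.}\!\int\big(\chi(e^{s'+\sigma})-\chi(e^{s'})\big)\,q(s'+\sigma)\,K\,d\sigma\le C\,(1-\chi(e^{s'})).$$

Indeed, the integrand is negative for $\sigma>1$, and at most $(1-\chi(e^{s'}))K$ for $\sigma<-1$. Taylor's formula handles $|\sigma|\le1$.

By (10), $\int(1-\chi)a^2\,ds\lesssim1$. So (21) yields

$$\pi\int_0^\infty\Gamma v_1'\,dh\le-\mathcal B_+-(\tfrac12-b)\,\kappa\int\frac{a^2}{n^2}\,ds+C\,\mathrm{Err}. \tag{22}$$

**Step 2: the term $\Gamma_hv_1$.** By Lemma 1, the integrand of $\mathcal B_+$ is at least a constant times

$$F\,\frac{(a(s')-a(s))^2}{a(s)+a(s')}\,K(\sigma).$$

Fix $\sigma_0\ge1$. For $|\sigma|\le\sigma_0$, use $|\sinh(\sigma/2)|^{-1}\le C_{\sigma_0}|\sigma|K$ and Young's inequality. For $|\sigma|>\sigma_0$, use $|\sinh(\sigma/2)|^{-1}\lesssim e^{-|\sigma|/2}$. With (19) and (20) we obtain

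$$\begin{aligned}\pi\int_0^\infty\Gamma_hv_1\,dh&\le\frac{\mathcal B_+}2+\iint\big(C_{\sigma_0}\mu^2+Ce^{-\sigma_0/4}\mu\big)F\,\big(a(s)+a(s')\big)\,e^{-|\sigma|/4}\,ds\,ds'\\&\le\frac{\mathcal B_+}2+Ce^{-\sigma_0/4}\kappa I_2+C_{\sigma_0}\mathrm{Err}.\end{aligned}$$

**Step 3: the piece $v_2$.** Its contribution is

$$\frac1\pi\iint\frac{a_-(s')}{2\cosh(\sigma/2)}\Big[\widetilde F-\frac F{1+e^{-\sigma}}\Big]ds\,ds'.$$

By (19), the bracket is at most $CF/n$. For $|\sigma|\le\sigma_0$ it can be positive only if $n\le C_{\sigma_0}$, so there it is at most $C_{\sigma_0}F/n^2$. By (20), the contribution is at most $Ce^{-\sigma_0/4}\kappa I_2+C_{\sigma_0}\kappa I_3$.

**Step 4: the piece $v_3$.** Its contribution is

$$-\frac1\pi\int_0^\infty\!\!\int_{\mathbb R}m_-(k)\,\frac{\Gamma+(k-h)\Gamma_h}{k\,(k-h)^2}\,dk\,dh.$$

Since $|h\Gamma_h|\lesssim\Gamma$, the fraction is nonnegative when $|k-h|$ is at most a small fixed multiple of $h$. Elsewhere its absolute value is $\lesssim\Phi/(|k|(h+|k|))$. By Lemma 3, Hilbert's inequality, (11) and (15), the contribution is at most $C\,\mathrm{Err}$.

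Add the two half-lines, and fix $\sigma_0$ so large that the terms $Ce^{-\sigma_0/4}\kappa I_2$ are absorbed by (22). ∎

## 6. The dissipative term

**Lemma 5.** $\ \mathcal V\le-(1-C\kappa)\,\mathcal D+\dfrac{\mathcal B}{4\pi}+C\,\mathrm{Err}$.

*Proof.* Jensen's inequality gives $\int g(h)\,(m(h+k)-m(h))\,dh\le A(k)$. Hence

$$\mathcal V\le\mathrm{p.v.}\!\int[A-(1+W)m]\,j\,dk+V_1+V_2,$$

where

$$V_1=\int\Phi_y\ \mathrm{p.v.}\!\int_{|k|<|h|/2}[m(h+k)-m(h)]\,j\,dk\,dh,$$

$$V_2=\int\Phi_y\int_{|k|>|h|/2}[m(h+k)-m(h)-m(k)]\,j\,dk\,dh.$$

Lemma 3 bounds the first term.

**The term $V_2$.** Discard $-m(h)$, which is negative wherever $\Phi_y\ne0$. With $j_h=j\,\mathbf 1_{|k|>|h|/2}$, the rest of the inner integral is $\int m(k)\,[j_h(k-h)-j_h(k)]\,dk$. This bracket is $O(j(h))$ for $|k|\le3|h|$, and $O(|h|\,j(k)/|k|)$ otherwise. By (2), it is therefore bounded by a constant times each of

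$$j(k)\min\Big(\frac{|k|}{|h|},\frac{|h|}{|k|}\Big)\qquad\text{and}\qquad\frac{\nu(h)}{|k|\,(|h|+|k|)}.$$

Now use $|m|\le d+CM$. For $d$, apply the first bound and $\Phi_y\le\kappa/|h|$. For $M$, apply the second bound with (11) and (15). This gives $V_2\le C\kappa\mathcal D+C\,\mathrm{Err}$.

**The term $V_1$.** Put $z_1=m_+(h+k)/\bar\nu(h)$ and $z'=z_1(1+k/h)^{-1/2}$. Then $B(z,z')$ is the quantity that appears in $\mathcal B$ for the pair $(h,h+k)$. Since $|z_1-z|\lesssim|z'-z|+z|k/h|$, Lemma 1(4) gives

$$\psi'(z)(z_1-z)\le\psi(z_1)-\psi(z)+C\psi(z)\frac{k^2}{h^2}+CB(z,z'),$$

with absolute $C$. Hence

$$\Phi_y\,[m(h+k)-m(h)]\le\big[\Phi(m(h+k),h)-\Phi\big]+C\,\Phi\,\frac{k^2}{h^2}+C\,\frac{\kappa\chi\bar\nu}{|h|}\,B(z,z').$$

Integrate against $j(k)\,dk\,dh$ over $\epsilon<|k|<|h|/2$.

On this region $K\,ds\,ds'\asymp k^{-2}\,dh\,dk$ and $\nu(k)\le\bar\nu(h)/M_0$. So the last term contributes at most $C\mathcal B/M_0$, with absolute $C$. Fix $M_0$ so that this is at most $\mathcal B/(4\pi)$.

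The middle term contributes $\lesssim\int\nu\Phi/|h|$.

In the first term, shift $h+k\mapsto h$ in $\Phi(m(h+k),h)$. For $|k|<|h|/3$ we obtain $\Phi(m(h),h-k)-\Phi$, whose even part in $k$ is $O(\Phi k^2/h^2)$ by (7). The remaining contributions have $|h|/3\le|k|\le|h|$ and size $O(\Phi)$. So this term also contributes $\lesssim\int\nu\Phi/|h|$.

Apply (11) and let $\epsilon\to0$. ∎

## 7. The nonlinearity in $S$

**Lemma 6.** *For $\tau\le\rho\le1$,*

$$\int_{|h|<\rho}\frac{m_+}{|h|}\,dh\lesssim\Big(\frac{\rho N}\kappa\,(\mathcal B+\kappa I_2)\Big)^{1/8}.$$

*Proof.* Let $0<h<1$ with $z(h)\ge1$. By (10), $a_+(s')\le a_+(s)/2$ whenever $k\ge(8/m(h))^4h$. The integral of $K$ over these $s'$ is $\gtrsim m(h)^6$. For such $s'$, Lemma 1 gives $\kappa\chi\zeta^{-2}B\gtrsim\kappa a_+(s)^2/n$. The same holds for $-1<h<0$. Where $z<1$ we have $n\asymp1$, and we use $I_2$ instead. Thus

$$\kappa\int_{|h|<1}\frac{m_+^8}{h^2n}\,dh\lesssim\mathcal B+\kappa I_2.$$

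By (2) and (10), $n\lesssim N+\log(1/|h|)$ for $|h|<1$. Also $\log(1/\rho)\le N$. Hence $\int_{|h|<\rho}n^{1/7}|h|^{-6/7}dh\lesssim(\rho N)^{1/7}$, and Hölder's inequality finishes the proof. ∎

**Lemma 7.** $\ \mathcal N_S\le-\frac12\mathcal G+CZ^2+C(\mathcal B+\kappa I_2)^{1/8}+C\,\mathrm{Err}$.

*Proof.* We have $gf'=Tg'$, $|m'-f'|\le1$ and $w'=-\Lambda m$. So

$$\mathcal N_S\le-T\int g\,\Lambda m+\int g\,|w|.$$

Split the singular integral for $\Lambda m$ at $|k|=1$.

- On $|k|<1$, the function $f$ contributes $-\mathcal G$ after symmetrization.
- On $|k|<1$, the penalty $\tau\langle h/\tau\rangle$ contributes $O(T\log(1/\tau))=O(1)$.
- The region $|k|>1$ contributes $O(E)$, by (10).

Hence $-T\int g\,\Lambda m\le-\mathcal G+CZ$.

Next, $\pi w(h)=\mathrm{p.v.}\int(m(h+k)-m(k))\,dk/k$. Split this integral at $\rho=\epsilon_0T$, where $\epsilon_0\in(0,1)$:

$$\pi|w(h)|\le\int_{|k|<\rho}\frac{|f(h+k)-f(h)|}{|k|}\,dk+2\rho+\int_{|k|<\tau}\frac{|m(k)|}{|k|}\,dk+\Big|\int m(k)\Big[\frac{\mathbf 1_{|k-h|>\rho}}{k-h}-\frac{\mathbf 1_{|k|>\rho}}k\Big]dk\Big|.$$

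By (10), the last term is

$$\lesssim(1+|h|^{1/4})\log\Big(2+\frac{|h|}\rho\Big)\lesssim\Big(1+\log\frac1{\epsilon_0\lambda}\Big)\langle h/\tau\rangle.$$

By Lemma 2, its integral against $g$ is at most $C_{\epsilon_0}Z^2$.

The third term is $\lesssim(\mathcal B+\kappa I_2)^{1/8}+\mathrm{Err}$. For $m_+$ this is Lemma 6, since $\tau N=c\le\kappa$. For $m_-$ it follows from Lemma 3 and (15).

For the first term put $\Delta=|f(h+k)-f(h)|$. For $|k|<\rho$,

$$\Delta\le\frac{T|k|}\rho+\frac\rho{|k|}\min\Big(\Delta,\frac{\Delta^2}T\Big),\qquad g(h)\min\Big(\Delta,\frac{\Delta^2}T\Big)\lesssim|g(h+k)-g(h)|\,\Delta.$$

So the integral of the first term against $g$ is at most $2T+C\epsilon_0\mathcal G$. Fix $\epsilon_0$ small. ∎

## 8. Proof of Theorem 4

**The good terms are bounded.** Lemma 3 gives $m_+^2\le2m_+d+CM^2$. On the set $\{n\le n_1\}$ we have $m_+\lesssim e^{n_1}\nu$. So for every $n_1\ge1$,

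$$I_3\le\frac{I_2}{n_1}+Ce^{n_1}\mathcal D+C(1+\kappa^2I_2).$$

Insert this and Lemmas 4, 5 and 7 into (14). Choose $n_1$ large and then $\kappa$ small. All error terms containing $I_2$ or $\mathcal D$ are absorbed, and we obtain

$$\mathcal G+\mathcal B+\kappa I_2\lesssim\big(1+\log(1+\mathcal G)\big)^2+(\mathcal B+\kappa I_2)^{1/8}.$$

Therefore

$$\mathcal G+\mathcal B+\kappa I_2\le C_0, \tag{23}$$

where $C_0$ is independent of $\kappa$ and $c$.

For small $c$, Lemma 2 now gives $\lambda=1$ and $E\le C_1$, where $C_1\ge1$ depends only on $b$. By (10), (11) and (23),

$$R\lesssim\kappa\sqrt{I_2}+\kappa\lesssim\sqrt\kappa.$$

Fix $\kappa$ so small that also $R\le\frac18$. Since $S+R=1$, formula (12) gives

$$\int gm=S+\tau(E+H)\ge\tfrac78-2\tau\ge\tfrac34.$$

**The density $g$ must concentrate.** Let $\rho=32C_1\tau$, and take $c$ so small that $\rho\le\frac1{16}$. Since $m\le4(1+|h|)$ and $E\le C_1$, we have $\int_{|h|>\rho}gm\le\frac14$. Since $m\le4$ on $[-1,1]$, the set

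$$G=\{|h|\le\rho:\ m(h)\ge\tfrac14\}$$

satisfies $\int_Gg\ge\frac1{16}$.

On the other hand, by Lemma 6 and (23), the set $Y=\{|h|<2\rho:\ m(h)>\frac18\}$ has measure at most $\epsilon_1\tau$, where $\epsilon_1=C(c/\kappa)^{1/8}$. Take $c$ so small that $\epsilon_1\le1$.

For each $h\in G$, the set $(h-\epsilon_1\tau,\,h+\epsilon_1\tau)\setminus Y$ has measure at least $\epsilon_1\tau$. For $k$ in this set,

$$f(h)-f(k)\ge\tfrac18-\tau\ge\tfrac1{16}\ge\tau,$$

so $g(k)\le g(h)/e$. Hence

$$\mathcal G\gtrsim\tau\cdot\frac{\epsilon_1\tau}{(\epsilon_1\tau)^2}\int_Gg\gtrsim\frac1{\epsilon_1}.$$

For $c$ small this contradicts (23). So no contact occurs, (9) holds, and Theorem 4 is proved. ∎

## 9. Proofs of Theorems 1–3

In this section $\Xi=\log(1/\ell)$. Recall that $\omega_\Omega$ increases with $\Omega$, and note that

$$\Omega(t)\le\Omega_0+\min(1/t,\ 8\|\theta_0'\|_\infty).$$

### Proof of Theorem 1

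Here $\nu=c_\gamma|h|^{1-\gamma}+\varepsilon/\pi$, which satisfies (2) with $b=\max(1-\gamma,\frac14)$. Since $\nu(1)\ge c_\gamma$, we can choose $\Omega_0$ depending only on $\gamma$ and $\operatorname{osc}\theta_0$.

In (3) we have $N\le N_1+(1-\gamma)\Xi$, where $N_1=1/c+\log(1+\Omega/c_\gamma)$. Integrating gives

$$\omega_\Omega(\ell)\le\Omega\Big(1+\frac{(1-\gamma)\,\Xi}{N_1}\Big)^{-\alpha},\qquad\alpha=\frac{c(b)}{1-\gamma}. \tag{24}$$

Now apply Theorem 4. ∎

### A regularity criterion

We use the standard local theory: a smooth datum gives a unique local smooth solution, which continues as long as $\|\theta_x\|_\infty$ stays bounded. This follows from the $H^s$ energy estimate and the logarithmic Sobolev inequality, since $\mathcal L$ is a nonnegative Fourier multiplier; see [5, 6].

The next lemma is a nonlinear maximum principle of the type introduced in [2].

**Lemma 8.** *Let $\omega=\omega_{\Omega(0)}$. If $\omega(\ell)/\nu(\ell)\to0$ as $\ell\to0$, then the solution is global.*

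*Proof.* Suppose $P=\|\theta_x\|_\infty=\pm\theta_x(x)$, and put $D(k)=P\mp\theta_x(x+k)\ge0$. At the point $x$,

$$\pm\partial_t\theta_x=P\,\Lambda\theta-\int Dj.$$

For large $P$, define $\rho<1$ by $\nu(\rho)/\rho=P$. Then $\rho\to0$ as $P\to\infty$, and $j(k)\ge P/|k|$ for $|k|<\rho$.

Integrate by parts on $|k|<\rho$, and use Theorem 4 for the boundary terms and for $|k|\ge\rho$. This gives

$$|\Lambda\theta(x)|\le\frac1\pi\int_{|k|<\rho}\frac D{|k|}\,dk+C\,\frac{\omega(\rho)}\rho,\qquad\int_{|k|<\rho}D\,dk\ge2P\rho-8\,\omega(\rho).$$

Hence $\pm\partial_t\theta_x\le-P^2\big(1-C\omega(\rho)/\nu(\rho)\big)$. This is negative for large $P$, so $\|\theta_x\|_\infty$ stays bounded. ∎

### Proof of Theorem 3

(a) Take $c'=\sqrt c$. Then $N\le c'\sqrt\Xi+O(1)$, so

$$\log\omega\le-(2c'+o(1))\sqrt\Xi.$$

Thus $\omega/\nu\to0$, and Lemma 8 applies.

(b) If $c''$ is small, then $\gamma\ge\frac34$. So we may take $b=\frac14$, and $c_\gamma\asymp1$. Put $U=2+\|\theta_0\|_{W^{1,\infty}}$. We can choose $\Omega_0$ so that $\Omega(0)\le CU^2$. Then $N|_{\ell=1}\le C\log U$, and so $\delta|_{\ell=1}\ge2(1-\gamma)$ if $c''$ is small.

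As long as $\delta>1-\gamma$, the ratio $\omega/\nu$ decreases as $\ell$ decreases, and hence $\delta$ increases. So $\delta\ge2(1-\gamma)$ on $(0,1]$. This gives $\omega\le\Omega\,\ell^{2(1-\gamma)}=o(\nu)$, and Lemma 8 applies. ∎

### Proof of Theorem 2

Let $\gamma_0=1-c(\frac14)$. For $\gamma>\gamma_0$, the exponent in (24) satisfies $\alpha>1$. In this proof, constants may depend on $\gamma$ and $\theta_0$.

Let $\theta^\varepsilon$ solve (1) with $\mathcal L=\Lambda^\gamma+\varepsilon\Lambda$, $0<\varepsilon\le1$, and with mollified datum. It is global by Theorem 3(a). Its derivative satisfies

$$\partial_t\theta^\varepsilon_x+(u^\varepsilon\theta^\varepsilon_x)_x+\mathcal L\theta^\varepsilon_x=0.$$

Multiplying by $\operatorname{sgn}\theta^\varepsilon_x$ shows that $\|\theta^\varepsilon_x(t)\|_{L^1}$ is at most the total variation of $\theta_0$.

Let $\varpi_t(\ell)=\min(\operatorname{osc}\theta_0,\ 4\omega_{\Omega(t)}(\ell))$. By (24) and $\alpha>1$,

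$$\|u^\varepsilon(t)\|_\infty\le C+C\int_0^1\varpi_t(\ell)\,\frac{d\ell}\ell\le C\,(1+t^{-1/\alpha})\log(2+1/t). \tag{25}$$

The right side is integrable at $t=0$. So the equation makes $\theta^\varepsilon$ equicontinuous in time with values in $H^{-2}$, up to $t=0$.

By Theorem 1 and the $BV$ bound, a subsequence converges to a function $\theta$, both locally uniformly on $\mathbb T\times(0,\infty)$ and in $C_{\rm loc}([0,\infty);L^1)$. The limit lies in $L^\infty_tBV$ and satisfies $\theta(0)=\theta_0$.

The bound (24) is a Dini modulus that does not depend on $\varepsilon$. Hence $u^\varepsilon\to u$ locally uniformly for $t>0$. For each $t>0$ we also have $\theta^\varepsilon_x\rightharpoonup\theta_x$ as measures. So $u^\varepsilon\theta^\varepsilon_x\to u\theta_x$ in distributions, by (25) and dominated convergence. The linear terms pass to the limit, and $\varepsilon\Lambda\theta^\varepsilon\to0$ in distributions. ∎
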